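# Gap counting and Minkowski dimension in one-dimensional dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a Cantor basic set of a smooth interval map with non-flat critical points. Suppose that the cycles in $K$ are hyperbolic repelling and that the critical points in $K$ are turning points. We prove that $K$ has $r^{-h+o(1)}$ gaps of length at least $r$, where $h$ is its hyperbolic dimension. Nothing is assumed about recurrence or growth of derivatives along critical orbits. Consequently the Minkowski dimension of $K$ exists and equals the Hausdorff dimension, and both equal $h$ if $K$ has zero Lebesgue measure.

## 1. Introduction

An invariant Cantor set of an interval map can be measured from inside or from outside. From inside one obtains the *hyperbolic dimension*, the supremum of the dimensions of its uniformly expanding subsets. This is the quantity that thermodynamic formalism computes. From outside one counts complementary intervals, and for a null set this gives the upper Minkowski dimension, by an argument going back to Besicovitch & Taylor [2]. The Hausdorff dimension lies between the two.

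For uniformly expanding sets all these numbers agree and are given by Bowen's formula [5]. Critical points make the comparison difficult, since hyperbolic subsets avoid them and the complementary intervals do not. Non-recurrent critical points were treated by Vargas [17] and by Dobbs [8], who showed that in this case the hyperbolic and Hausdorff dimensions coincide. Rivera-Letelier & Shen [15] proved equality of dimensions for backward contracting maps, in particular when the derivatives along the critical orbits in the Julia set tend to infinity. For related results on Kleinian groups and complex maps, see [1, 3, 4, 10].

These hypotheses exclude strongly recurrent behavior, such as infinitely many long saddle-node cascades. As far as we know, it has been open whether the Minkowski dimension even exists in general. In this paper we determine it with no hypothesis on the critical orbits.

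### 1.1. Statement of results

Let $X=[0,1]$, and write $|A|$ for the Lebesgue measure of $A$. We say that $f\colon X\to X$ is *$C^3$ with non-flat critical points* if it is $C^2$, it is $C^3$ off its critical set, and near each critical point $c$,
$$f(x)=f(c)\pm|\phi(x)|^{\ell}.$$
Here $\ell\ge2$, $\phi$ is a $C^3$ diffeomorphism with $\phi(c)=0$, and the sign is constant on each side of $c$. If the two signs agree, $c$ is a *turning point*.

A *gap* of a Cantor set $K$ is a bounded component of $\mathbb R\setminus K$. We call a Cantor set $K\subset\operatorname{int}X$ a *basic set* if $f(K)=K$ and:

- **(B1)** every open interval meeting $K$ has an iterate containing $K$;
- **(B2)** no iterate of a gap has a point of $K$ in its interior.

For example, let $K$ be the Julia set of $f$, that is, the complement of the basins of the periodic attractors. If it is a completely invariant Cantor set on which $f$ is topologically exact, then (B1) and (B2) hold. The condition $K\subset\operatorname{int}X$ can be arranged by extending $f$.

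A compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$ is *hyperbolic* if $|Df^n|>1$ on $\Lambda$ for some $n$. Put
$$h=\sup\{\operatorname{HD}(\Lambda):\Lambda\subset K\text{ is hyperbolic}\},$$
where $\operatorname{HD}$ denotes Hausdorff dimension. Let $N(r)$ be the number of gaps of length at least $r$.

**Main Theorem.** *Let $f\colon X\to X$ be $C^3$ with non-flat critical points, and let $K$ be a basic set. Assume that every periodic point in $K$ is hyperbolic repelling and every critical point in $K$ is a turning point. Then*
$$\lim_{r\to0}\frac{\log N(r)}{\log(1/r)}=h.$$
*In particular, the sum $\sum_G|G|^t$ over all gaps converges for $t>h$ and diverges for $t<h$.*

**Corollary.** *Under the same hypotheses, the Hausdorff, packing, lower Minkowski and upper Minkowski dimensions of $K$ coincide. Their common value is $h$ if $|K|=0$, and $1$ otherwise.*

*Proof.* The cases $|K|>0$ and $h=1$ are clear. Otherwise let $h<t<1$. The $r$-neighborhood of $K$ has measure
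$$2r+\sum_G\min\{|G|,2r\}\le 2r+(2r)^{1-t}\sum_G|G|^t .$$
So the upper Minkowski dimension is at most $t$. On the other hand $h\le \operatorname{HD}(K)$. ∎

### 1.2. Further results and comments

Przytycki & Rivera-Letelier [14] identify $h$ with the first zero of the geometric pressure. For null basic sets the Corollary is therefore Bowen's formula for all four dimensions.

The Corollary also bears on the Lyapunov spectrum. Gelfert, Przytycki & Rams [9, Theorem 1] compute the dimension of the level sets of nonzero exponent. When $0$ is an endpoint of the spectrum, they obtain only the lower bound $h$ for its level set. If $|K|=0$ and both theorems apply, the Corollary gives the matching upper bound.

We do not treat neutral cycles in $K$, which are allowed in [8], or inflection critical points in $K$, which are allowed in [15].

### 1.3. Outline of the paper

The lower bound is elementary and is proved in Sect. 2. For the upper bound, we would like to find next to each gap an interval of nearly the same size that reaches unit scale with bounded distortion. Such intervals can be counted by building horseshoes, as in Bishop & Jones [4].

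Folding is the obstacle. If a gap passes very close to a turning point, the part of $K$ next to it is a tiny cluster, followed by a mirror copy of the gap. This can happen on both sides of the gap, and repeatedly.

In Sect. 3 we introduce these clusters, called *bridges*. The main step is the Endpoint Lemma in Sect. 4: up to a small power of its length, each gap is followed either by an interval of the desired kind, or by a tiny cluster and another large gap. The proof follows a cross-ratio backwards along the orbit of the gap, in the spirit of [7, Chapter IV], and corrects it by the depths of the bridges. In Sect. 5 we show that the second alternative occurs only boundedly many times in a row, and finish the count.

### 1.4. Notation and known facts

From now on $f$ and $K$ are as in the Main Theorem. We write $B(x,s)=[x-s,x+s]$, and $\nu\ge1$ is an upper bound for the number of critical points. The letter $C$ denotes positive constants depending only on $f$ and $K$, and $\asymp$ means equality up to such a factor. For a gap $G$ put $L(G)=\log(1/|G|)$.

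A *pull-back* of an interval $J$ by $f^n$ is a component of $f^{-n}(J)$. The *distortion* of $g$ on $J$ is $\sup_J|Dg|/\inf_J|Dg|$. For a compact interval $J$ in an open interval $U$, with $U\setminus J=U^-\cup U^+$, put
$$\operatorname{Cr}(J,U)=\frac{|J||U|}{|U^-||U^+|},\qquad\text{so that}\qquad 1+\operatorname{Cr}(J,U)=\Big(1+\frac{|J|}{|U^-|}\Big)\Big(1+\frac{|J|}{|U^+|}\Big).\tag{1}$$

We use the following known facts.

- **(F1)** An interval with pairwise disjoint iterates converges to a periodic orbit [7, Theorem IV.A].
- **(F2)** A compact forward invariant set without critical points, all of whose periodic points are hyperbolic repelling, is hyperbolic [12].
- **(F3)** A critical point outside the basins of periodic attractors has a neighborhood $V$ such that $f^{n+1}$ has negative Schwarzian derivative at $x$ whenever $f^n(x)\in V$ and $Df^{n+1}(x)\ne0$. See [16, Theorem D], which extends [11].
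- **(F4)** If $g$ is a diffeomorphism on $U$ with negative Schwarzian derivative, then $\operatorname{Cr}(J,U)\le\operatorname{Cr}(gJ,gU)$, and the distortion of $g$ on $J$ is bounded in terms of $\operatorname{Cr}(gJ,gU)$ [7, Sect. IV.1].
- **(F5)** For a hyperbolic set $\Lambda\subset K$ and every small $\rho_0>0$ there is $C_\Lambda$ with the following property. For $x\in\Lambda$ and $0<\rho\le\rho_0$ there is $k=k(x,\rho)$ such that $|f^k(B(x,\rho))|\ge C_\Lambda^{-1}$ and each $f^i$, $i\le k$, maps $B(x,\rho)$ diffeomorphically into $B(f^i(x),\rho_0)$ with distortion at most $C_\Lambda$. This is the usual bounded distortion estimate.

## 2. The lower bound

Since $K$ is compact and nowhere dense, every interval of definite length contains a subinterval of definite length that misses $K$. The preimage of such a subinterval also misses $K$. So by (F5), for each hyperbolic set $\Lambda\subset K$ there is $\theta>0$ such that, for $x\in\Lambda$ and small $\rho$,
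$$\text{every interval of length }\rho/2\text{ in }B(x,\rho)\text{ contains an interval of length }\theta\rho\text{ missing }K.\tag{2}$$

Hence every point of $\Lambda$ is within $\rho$ of an endpoint of a component of $\mathbb R\setminus K$ of length at least $\theta\rho$. Thus $2N(\theta\rho)+2$ intervals of length $2\rho$ cover $\Lambda$. Taking the supremum over $\Lambda$ gives
$$\liminf_{r\to0}\frac{\log N(r)}{\log(1/r)}\ge h .$$

## 3. Gaps and bridges

In Sects. 3.1 and 3.2 we collect distortion estimates and describe the orbits of gaps. Bridges are defined in Sect. 3.3. In Sect. 3.4 we estimate the length of a gap whose orbit enters several nested bridges.

### 3.1. Distortion bounds

Fix $\delta_0\in(0,\operatorname{diam}K)$ so small that the following hold.

- The closed $\delta_0$-neighborhood of $K$ lies in $\operatorname{int}X$ and contains no critical point outside $K$.
- Distinct critical points are more than $2\delta_0$ apart.
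- For each critical point $c\in K$, on $B(c,\delta_0)$ we have $|Df(x)|\asymp|x-c|^{\ell-1}$. The involution $\tau$ that exchanges the two sides of $c$ and satisfies $f\circ\tau=f$ is defined and $2$-bi-Lipschitz there.

An interval is *small* if its closure meets $K$ and its length is less than $\delta_0$. A small pull-back by $f$ that contains a critical point is $\tau$-invariant. By non-flatness, every small interval $J$ satisfies
$$|f(J)|\ge C^{-1}|J|\sup_J|Df|,\tag{3}$$
compare [6, Lemma 3.2]. By (B1) and $f(K)=K$,
$$\text{no small interval whose interior meets }K\text{ is mapped into itself by }f^n,\ n\ge1.\tag{4}$$

**Lemma 3.1.** *The following holds if $\delta_0$ is sufficiently small. Let $f^n$ be a diffeomorphism on an open interval $U$, with $f^i(U)$ small for $0\le i<n$. Then for every compact interval $J\subset U$,*
$$\operatorname{Cr}(J,U)\le C\operatorname{Cr}(f^nJ,f^nU),$$
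*and the distortion of $f^n$ on $J$ is bounded in terms of $\operatorname{Cr}(f^nJ,f^nU)$.*

*Proof.* Let $V$ be the union of the neighborhoods given by (F3) for the critical points in $K$. Let $V'$ be an open neighborhood of these points with closure in $\operatorname{int}V$. Let $i<n$ be the last time with $f^i(U)\subset V$, or $i=-1$ if there is none. The conclusions of (F4) hold for $f^{i+1}$ on $U$.

If $\delta_0$ is small, the orbit of a point of $\overline U\cap K$ stays in $K\setminus V'$ at the times $i<j<n$. By (F2) and compactness, derivatives grow at a uniform exponential rate along finite orbit segments in $K\setminus V'$. So for small $\delta_0$ the intervals $f^j(U)$, $i<j<n$, stay away from the critical points and have bounded total length. Hence $f^{n-i-1}$ has bounded distortion on $f^{i+1}(U)$. ∎

### 3.2. Orbits of gaps

**Lemma 3.2.**

*(a) A small gap is mapped diffeomorphically onto a gap, and some iterate of it is a gap that is not small.*

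*(b) Let $x\in K$ be an endpoint of an interval $J$, no iterate of which has a point of $K$ in its interior. Then the orbit of $x$ is finite and contains no critical point.*

*Proof.* (a) A small gap $G$ contains no critical point, so $f(G)$ is a gap by (B2). Suppose all its iterates are small. If they are distinct, then by (F1) they converge to a cycle in $K$. This is impossible, because the cycle is repelling.

So we may assume that $G$ is periodic. Its endpoints are repelling, so there is a compact interval $J_0\subset G$ into which every compact interval $J\subset G$ is eventually mapped. Lemma 3.1 gives $\operatorname{Cr}(J,G)\le C\operatorname{Cr}(J_0,G)$ for all $J$, which is absurd.

(b) The interior of $f^n(J)$ lies in a component $W_n$ of $\mathbb R\setminus K$, and $f^n(x)\in\partial W_n$. If $W_n$ is small then $W_{n+1}=f(W_n)$. By (a), $W_n$ is infinitely often one of the finitely many components that are not small. So the orbit of $x$ is finite.

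Suppose $f^n(x)=c$ is critical. The set $K$ accumulates at $c$, and $f$ maps both sides of $c$ to the same side of $f(c)$. Then $f^{n+1}(J)$ has points of $K$ in its interior, a contradiction. ∎

The next lemma is a form of backward stability; compare [6, Lemma 3.3].

**Lemma 3.3.** *There is a nondecreasing function $\omega(s)\ge s$, tending to $0$ as $s\to0$, such that $|J|\le\omega(|f^n(J)|)$ for all $n\ge0$ and all intervals $J$ whose closure meets $K$.*

*Proof.* Fix $s>0$. We bound $|f^n(J)|$ from below when $|J|\ge 6s$. We may assume $J\supset[z,z+3s]$ with $z\in K$.

If $[z+s,z+2s]$ meets $K$, then $J$ contains a member of a fixed finite cover of $K$ by open intervals of length less than $s$, each meeting $K$. Otherwise $J\supset[x,x+s]$, where $x$ is the left endpoint of a component of $\mathbb R\setminus K$ of length at least $s$.

It thus suffices to show $\inf_n|f^n(J_0)|>0$ for each of finitely many intervals $J_0$. If some iterate of $J_0$ has a point of $K$ in its interior, this follows from (B1). If not, then by Lemma 3.2(b) the iterates of $J_0$ eventually contain a point of a repelling cycle, and it follows again. ∎

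### 3.3. Bridges

Fix $\delta>0$ with $\omega(4\delta)<\delta_0$. A gap is *long* if its length is at least $\delta$. For a gap $G$, let $n(G)$ be the first $n\ge0$ for which $f^n(G)$ is a long gap. By Lemma 3.2(a), $f^{n(G)}$ is a diffeomorphism on $G$.

Let $F$ be the union of the orbits of the endpoints of the long gaps. By Lemma 3.2(b) it is a finite hyperbolic set. Apply (F5) to $F$, with $\rho_0$ less than a third of the least distance between its points. Then fix $\rho_1\le\rho_0$ so small that $\omega(2\rho_1)<\delta$ and that (2) holds on $F$ for $\rho\le\rho_1$.

Near an endpoint $e$ of a long gap, *we orient the line so that the gap lies to the left of $e$*. By (2) there are *markers* $(e+\alpha_b,e+\beta_b)$, $b=0,1,2,\dots$, disjoint from $K$, with
$$\tfrac12\,4^{-b}\rho_1\le\alpha_b<\beta_b\le4^{-b}\rho_1,\qquad \beta_b-\alpha_b\ge\theta\,4^{-b}\rho_1 .$$

Let $G$ be a gap and $x$ one of its endpoints. Write $n=n(G)$, $G_j=f^j(G)$, $x_j=f^j(x)$ and $e=x_n$. For $0\le j\le n$, let $Q_j$ be the pull-back of $[e,e+\beta_0]$ by $f^{n-j}$ that contains $x_j$. It is adjacent to $G_j$ at $x_j$, and $|Q_j|<\delta$.

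If $j<n$ and $Q_j$ contains a critical point $c$, we call $j$ a *folding time* of $(G,x)$ and $P=Q_j$ a *bridge at $c$*. The endpoints of $P$ are $x_j$ and $\tau(x_j)$. Put
$$\widehat P=G_j\cup P\cup\tau(G_j),\qquad a(P)=\log\frac{|\widehat P|}{|P|},\qquad m(P)=n-j .$$
We call $a(P)$ the *depth* of $P$. These objects depend only on $P$, because $G_{j+1}$ is the unique gap with endpoint $f(\partial P)$. Note that $|\widehat P|\le4\delta$, that $K\cap\widehat P\subset P$, and that
$$e^{a(P)}\asymp 1+\frac{|G_j|}{|x_j-c|}.\tag{5}$$
Hence there is $A_0$ such that $a(P)\ge A_0$ implies
$$|G_j|\asymp|\widehat P|\qquad\text{and}\qquad\operatorname{Cr}(P,\widehat P)\le Ce^{-a(P)}.\tag{6}$$
Any two bridges at $c$ are nested, since both are $\tau$-invariant.

**Lemma 3.4.**

*(a) For every bridge $P$, the orbit of $\partial P$ misses $\operatorname{int}P$.*

*(b) If $P'\subsetneq P$ are bridges, then the closure of $\widehat {P'}$ lies in $\operatorname{int}P$.*

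*(c) $|\widehat P|\to0$ as $a(P)\to\infty$.*

*Proof.* (a) Let $P=Q_j$ and $m=m(P)$. Suppose $z=f^s(x_j)\in\operatorname{int}P$. Then $f^m(z)=f^s(e)$ lies in $F\cap[e,e+\beta_0]=\{e\}$. By Lemma 3.2(b), $f^m$ is a local diffeomorphism at $z$. So $f^m(P)$ contains a neighborhood of $e$, which is false.

(b) Otherwise the point $f(\partial P)\in K$ would lie in the closure of the gap $f(\widehat{P'}\setminus P')$. It is also an endpoint of the gap $f(\widehat P\setminus P)$, which lies on its other side. It would therefore be isolated in $K$.

(c) Only finitely many gaps exceed a given length, and each endpoint of a gap is an endpoint of at most one bridge. Now use (6). ∎

### 3.4. Nested bridges

The first lemma uses the familiar principle that first entry maps have bounded criticality; see [13, 16].

**Lemma 3.5.** *There is $\gamma_0>0$ with the following property. Let $P$ be a bridge, let $z\in K$, and let $t$ be the first time with $f^t(z)\in P$. Let $J\subset P$ be a compact interval containing $f^t(z)$. Then the pull-backs $J_0$ of $J$ and $U_0$ of $\widehat P$ by $f^t$ that contain $z$ satisfy*
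$$|J_0|\le C\operatorname{Cr}(J,\widehat P)^{\gamma_0}|U_0|.$$

*Proof.* Let $J_i\subset U_i$ be the pull-backs by $f^{t-i}$ containing $f^i(z)$. They are small by the choice of $\delta$. Since $K\cap\widehat P\subset P$, the orbit of $z$ first enters $\widehat P$ at time $t$.

Suppose $U_i$ and $U_{i'}$ contain the same critical point, with $i<i'<t$. Both are $\tau$-invariant. Also $f^i(z)\notin U_{i'}$, because $f^{i+t-i'}(z)\notin\widehat P$. Hence $f^{i'-i}(U_i)\subset U_{i'}\subset U_i$, contrary to (4). So at most $\nu$ of $U_0,\dots,U_{t-1}$ contain a critical point, and between these times Lemma 3.1 applies.

Consider a time $i$ at which $U_i$ contains a critical point, and assume $\sigma=\operatorname{Cr}(J_{i+1},U_{i+1})\le1$. In coordinates of bounded distortion, $f$ is $\zeta\mapsto|\zeta|^\ell$, $U_i=(-1,1)$, and $1\in\partial U_{i+1}$. Write $J_{i+1}\cap[0,1)=[p,q]$. Then $q-p\le\sigma(1-q)$.

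If $q\le3/4$, then $|J_i|\le2\sigma^{1/\ell}$ and $J_i$ stays away from $\pm1$. If $q>3/4$, then $p\ge1/2$, and the $\ell$-th root has bounded distortion on $[1/2,1]$. In both cases $\operatorname{Cr}(J_i,U_i)\le C\sigma^{1/\ell}$.

Since $|J_0|/|U_0|\le\operatorname{Cr}(J_0,U_0)$, the lemma follows when $\operatorname{Cr}(J,\widehat P)$ is below a fixed constant. Above that constant it is trivial. ∎

**Lemma 3.6.** *Let $P_1\supsetneq\dots\supsetneq P_k$ be bridges, and let $G$ be a gap with $f^j(\overline G)\subset\operatorname{int}P_k$ for some $j$. Let $z\in\partial G$, and let $t_i$ be the first time with $f^{t_i}(z)\in P_i$. Let $D_i\subset\widehat D_i$ be the pull-backs of $P_i\subset\widehat P_i$ by $f^{t_i}$ that contain $z$. Then $\widehat D_{i+1}\subset D_i$ and $G\subset D_k$.*

*Moreover, after increasing $A_0$, there is $\gamma>0$ such that if all $a(P_i)\ge A_0$, then*
$$L(G)\ge\gamma\sum_{i=1}^k a(P_i).\tag{7}$$

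*Proof.* We have $t_1\le\dots\le t_k\le j$. By Lemma 3.4(a), an interval that meets $P_i$ and has an iterate inside $\operatorname{int}P_i$ is contained in $P_i$. This applies to $f^{t_k}(\overline G)$ with $i=k$. By Lemma 3.4(b) it also applies to $f^{t_i}(\widehat D_{i+1})$. Both inclusions follow.

By Lemma 3.5 and (6), $|D_i|\le Ce^{-\gamma_0a(P_i)}|\widehat D_i|$. If $A_0$ is large, multiplying these inequalities gives (7) with $\gamma=\gamma_0/2$. ∎

## 4. The Endpoint Lemma

A point $x\in K$ is *$\kappa$-good at scale $s$* if some iterate of $f$ maps $B(x,s)$ diffeomorphically, with distortion at most $1/\kappa$, onto an interval of length at least $\kappa$. The aim of this section is the following dichotomy.

**Endpoint Lemma.** *There is $\kappa>0$ with the following property. Let $0<\eta<1$ and $0<\varepsilon<\eta/4$. For every sufficiently short gap $G$ and each endpoint $x$ of $G$, at least one of the following holds.*

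**(I)** *The point $x$ is $\kappa$-good at every scale $s\le\kappa|G|^{1+\eta}$.*

**(II)** *There are a folding time $t$ and an open interval $G'$, adjacent to $Q_0$ on the side opposite to $G$, such that $f^t$ maps $G\cup Q_0\cup G'$ diffeomorphically onto $\widehat Q_t$, and*
$$a(Q_t)\ge\tfrac{\eta}{2}L(G),\qquad |Q_0|\le|G|^{1+\eta/2},\qquad |G'|\ge|G|^{1+\varepsilon}.$$
*Moreover, $G'$ is a gap or lies in an unbounded component of $\mathbb R\setminus K$.*

In Sect. 4.1 we describe what lies next to $G_j$. In Sect. 4.2 we show that this picture changes only rarely, and in Sect. 4.3 we prove the lemma. We keep the notation of Sect. 3.3.

### 4.1. Margins and mirror gaps

Let $\psi_j$ be the inverse of $f^{n-j}\colon G_j\to G_n$. Let $\lambda_j\in(0,\beta_0]$ be the largest number such that $\psi_j$ extends to $G_n\cup[e,e+\lambda_j)$ as a diffeomorphic inverse branch. Then $\lambda_n=\beta_0$ and $\lambda_j\le\lambda_{j+1}$. If $\lambda_j<\lambda_{j+1}$, then $\psi_j([e,e+\lambda_j))$ ends at a critical point $c\in Q_j$, and $e+\lambda_j=f^{n-j}(c)\in K$.

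Let $b_j$ be the least $b$ with $\beta_b\le\lambda_j$. Define the *margin*
$$R_j=\psi_j([e,e+\alpha_{b_j}])\subset Q_j .$$
We call $j$ a *cutting time* if $b_j>b_{j+1}$. Every cutting time is a folding time. If $j<n$ is not a cutting time, then $f(R_j)=R_{j+1}$.

**Lemma 4.1.** *Let $j$ be a cutting time, with critical point $c$ of order $\ell$. Put $P=Q_j$, $b=b_j-1$ and $M_j=n-j+k(e,\alpha_b)$. Then $|R_j|\ge C^{-1}|P|$ and $|G_j|\ge C^{-1}|P|$, and every interval $J\subset P$ satisfies*
$$|f^{M_j}(J)|\ge C^{-1}(|J|/|P|)^{\ell}.\tag{8}$$

*Proof.* We have $\lambda_j<\beta_b\le\lambda_{j+1}$. The point $e+\lambda_j$ lies in $K$, so it is not in a marker. Therefore
$$\alpha_b/8\le\alpha_{b+1}\le\lambda_j\le\alpha_b .$$
The branch $\psi_{j+1}$ is defined on $(e-\beta_b,e+\beta_b)$. By Lemma 3.1 it has bounded distortion on $B(e,\alpha_b)$.

This branch maps $[e,e+\lambda_j]$ onto $f(P)$, maps $[e,e+\alpha_{b+1}]$ onto $f(R_j)$, and maps $[e-\alpha_b,e)$ into $f(G_j)$. So $|f(R_j)|$ and $|f(G_j)|$ are at least $C^{-1}|f(P)|$. The first two assertions follow from non-flatness.

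By (F5), $f^{M_j-1}$ maps $f(P)$ with bounded distortion onto an interval of length at least $C^{-1}$. Since $|f(J)|\ge C^{-1}|J|^\ell$ and $|f(P)|\le C|P|^\ell$, we obtain (8). ∎

**Lemma 4.2.** *Let $t$ be the least folding time with $t\ge j$, and suppose $a(Q_t)\ge A_0$. Then the pull-back $U_j$ of $\widehat Q_t$ by $f^{t-j}$ containing $x_j$ is mapped diffeomorphically onto $\widehat Q_t$. It has the form $G_j\cup Q_j\cup G_j'$, where $G'_j$ misses $K$, and*
$$|Q_j|\le Ce^{-a(Q_t)}\min\{|G_j|,|G_j'|\}.\tag{9}$$

*Proof.* The first assertion is clear for $j=t$. Suppose $j<t$ and that it holds for $j+1$. Then $K\cap U_{j+1}\subset Q_{j+1}$.

If the small interval $U_j$ contained a critical point $c$, then $c\in K$, so $f(c)\in Q_{j+1}$. Since $f$ is monotone between $x_j$ and $c$, we would have $c\in Q_j$. But $j$ is not a folding time.

This proves the first assertion by induction, and the form of $U_j$ follows. Lemma 3.1 and (6) give (9). ∎

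### 4.2. Deep bridges and cutting times are rare

**Lemma 4.3.** *For $A\ge A_0$, the number of folding times $j$ with $a(Q_j)>A$ is at most $\nu\,(1+L(G)/(\gamma A))$.*

*Proof.* Distinct folding times give distinct bridges, since $m(Q_j)=n-j$. Consider the bridges of depth greater than $A$ at one critical point, and let $Q_j$ be the innermost. By Lemma 3.4(b), $\overline{G_j}$ lies in the interior of each of the others. Apply (7) to those. ∎

**Lemma 4.4.** *For every $\sigma>0$ there is $C_\sigma$, independent of $(G,x)$, such that the number of cutting times is at most $\sigma L(G)+C_\sigma$.*

*Proof.* It suffices to count the cutting times at one critical point $c$. Let $j'<j$ be two of them. Since $f^{j-j'}(Q_{j'})\subset Q_j$, (4) shows that $Q_{j'}\subsetneq Q_j$.

We claim that there is a constant $b_*$ such that
$$b_{j'}\ge b_j+b_*\quad\Longrightarrow\quad n-j'\ge M_j.\tag{10}$$
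Suppose $n-j'<M_j$. Then $i=j-j'$ satisfies $1\le i\le k(e,\alpha_{b_j-1})$, and
$$e+\lambda_{j'}=f^{n-j'}(c)=f^i(e+\lambda_j).$$
This point is within $\rho_0$ of both $e$ and $f^i(e)$. Hence $f^i(e)=e$, and so $|Df^i(e)|>1$. By (F5), $\lambda_{j'}\ge C^{-1}\lambda_j$. This bounds $b_{j'}-b_j$ and proves (10).

Now assume $b_{j'}\ge b_j+b_*$. Let $J\subset Q_j$ be a compact interval that meets $K$ and satisfies $f^s(J)\subset Q_{j'}$ for some $s\ge0$. Then $f^{s+n-j'}(J)\subset[e,e+\lambda_{j'}]$. By (10) and Lemma 3.3, $|f^{M_j}(J)|\le\omega(\lambda_{j'})$. Lemma 4.1 gives
$$\operatorname{Cr}(J,\widehat Q_j)\le C\frac{|J|}{|Q_j|}\le C\,\omega(\lambda_{j'})^{1/\ell}.\tag{11}$$

Fix $\xi\in(0,1)$. List the cutting times at $c$ in decreasing order; along this list $b_j$ strictly increases. Discard the first $B$ of them, and keep every $b_*$-th one of the rest. We obtain times $j_1>\dots>j_{k+1}$, all with $\lambda_{j_i}\le C4^{-B}$.

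Apply Lemma 3.6 to the bridges $P_i=Q_{j_i}$, $1\le i\le k$, which contain the closure of $G_{j_{k+1}}$ in their interiors. For $i<k$, let $J$ be the pull-back of $P_{i+1}$ by $f^{t_{i+1}-t_i}$ that contains $f^{t_i}(z)$. It lies in $P_i$ by Lemma 3.4, so (11) applies to it. Its pull-back by $f^{t_i}$ containing $z$ is $D_{i+1}$.

If $B$ is large in terms of $\xi$, Lemma 3.5 gives $|D_{i+1}|\le\xi|\widehat D_i|$. Since $\widehat D_i\subset D_{i-1}$, we get $|G|\le\xi^{(k-2)/2}$. The number of cutting times at $c$ is therefore at most
$$B+b_*\Big(4+\frac{2L(G)}{\log(1/\xi)}\Big).$$
As $b_*$ does not depend on $\xi$, the lemma follows. ∎

### 4.3. Proof of the Endpoint Lemma

Let $A\ge A_0$, to be chosen later. The constants $C$ below do not depend on $A$. Put
$$y_j=\log\Big(1+\frac{|G_j|}{|R_j|}\Big),\qquad w_j=\max\{a(Q_t)-A,\,0\},$$
where $t$ is the least folding time with $t\ge j$. If there is none, put $w_j=0$.

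The number $y_j$ measures how short the margin is, and $w_j$ is the part of this that a bridge accounts for. We show that $z_j=y_j-w_j$ stays small. Since $R_j\subset Q_j$, (9) gives
$$z_j\ge-C.\tag{12}$$

**Step 1: one iterate.** We claim that for $j<n$,
$$z_j\le z_{j+1}+C\ \text{ if $j$ is not a cutting time},\qquad z_j\le z_{j+1}+A+C\ \text{ if it is}.\tag{13}$$

If $j$ is a cutting time, Lemma 4.1 and (5) give $y_j\le a(Q_j)+C$. So $z_j\le A+C$, and the claim follows from (12).

Suppose $j$ is not a cutting time. Then
$$e^{y_{j+1}}=\frac{|f(G_j\cup R_j)|}{|f(R_j)|}\ge C^{-1}e^{y_j}\,\frac{\sup_{G_j\cup R_j}|Df|}{\sup_{R_j}|Df|}\tag{14}$$
by (3). In particular $y_j\le y_{j+1}+C$. This proves the claim unless $j$ is a folding time and $w_{j+1}>0$.

In the remaining case let $c\in Q_j$ be the critical point, of order $\ell$. Put $u=|x_j-c|$, $g=|G_j|$ and $a=a(Q_j)$. The margin $R_j$ lies between $x_j$ and $c$, so (14) and (5) give
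$$y_j\le y_{j+1}-(\ell-1)a+C .$$
By (9) at time $j+1$,
$$C^{-1}u^\ell\le|Q_{j+1}|\le Ce^{-w_{j+1}-A}|G_{j+1}|\le Ce^{-w_{j+1}-A}(u+g)^\ell .$$
Thus $w_{j+1}+A\le\ell a+C$. Combining the two estimates,
$$z_j\le y_j-a+A\le y_{j+1}-\ell a+A+C\le z_{j+1}+C .$$
This proves (13).

**Step 2: both endpoints together.** Carry out the construction at both endpoints of $G$, marked by superscripts $\pm$, and put $Z_j=z_j^-+z_j^+$. Call $j<n$ *exceptional* if, for at least one endpoint, $j$ is a cutting time or $w_j\ne w_{j+1}$.

Suppose no time in $[j,k)$ is exceptional. Then $f^{k-j}$ maps $R_j^-\cup G_j\cup R_j^+$ diffeomorphically onto $R^-_k\cup G_k\cup R_k^+$, and $w_j^\pm=w_k^\pm$. By (1) and Lemma 3.1,
$$Z_j\le Z_k+C,\tag{15}$$
however large $k-j$ is.

Let $p$ be the number of folding times of depth greater than $A$, and $q$ the number of cutting times, both counted over the two endpoints. If $w_j\ne w_{j+1}$, then $j$ is a folding time, and either it or the next larger folding time has depth greater than $A$. So there are at most $2p+q$ exceptional times. Since $Z_n\le C$, (13) and (15) give
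$$Z_0\le C(1+p)+(2A+C)q .$$

Write $L=L(G)$. First choose $A$ so large that Lemma 4.3 gives $Cp\le\varepsilon L/8+C$. With $A$ fixed, Lemma 4.4 shows that $(2A+C)q=o(L)$ as $|G|\to0$. Using (12) at the other endpoint, for all sufficiently short $G$ we obtain
$$y_0-w_0\le\varepsilon L/2\qquad\text{at each endpoint}.\tag{16}$$

**Step 3: the dichotomy.** Suppose $y_0\le\eta L$, so that $|R_0|\ge|G|^{1+\eta}$. By Lemma 3.1, $\psi_0$ has bounded distortion on $B(e,\alpha_{b_0})$. Its image therefore contains $B(x,s)$ for every $s\le C^{-1}|R_0|$.

For such $s$, let $B(e,\rho)$ be the smallest ball centered at $e$ that contains $f^n(B(x,s))$. By (F5), $f^{n+k(e,\rho)}$ maps $B(x,s)$ with bounded distortion onto an interval of length at least $C^{-1}$. This gives (I), with $\kappa$ depending only on $f$ and $K$.

Suppose instead $y_0>\eta L$. By (16), $w_0\ge3\eta L/4$. So there is a least folding time $t$, and $a=a(Q_t)\ge w_0$. Apply Lemma 4.2 with $j=0$, and put $G'=G_0'$. For short $G$, (9) and (16) give
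$$|Q_0|\le Ce^{-a}|G|\le|G|^{1+\eta/2},$$
$$|G'|\ge C^{-1}e^{a}|R_0|\ge C^{-1}e^{w_0-y_0}|G|\ge|G|^{1+\varepsilon}.$$

Finally, $G'$ lies in a component $W$ of $\mathbb R\setminus K$. Suppose $W$ is a gap different from $G'$. Then $W$ contains an endpoint $v$ of $G'$. The points $v,\dots,f^t(v)$ are within $\delta_0$ of $K$, and $f^{t+1}(v)\in\partial G_{t+1}\subset K$. Let $i$ be the first time with $f^i(v)\in K$. The earlier points are not critical, so $f^i(v)$ is interior to $f^i(W)$. This contradicts (B2), and (II) follows. ∎

## 5. The upper bound

In Sect. 5.1 we count good points. In Sect. 5.2 we bound the length of chains of gaps produced by alternative (II). The two estimates are combined in Sect. 5.3.

### 5.1. Counting good points

**Lemma 5.1.** *For small $s$, the points that are $\kappa$-good at scale $s$ can be covered by $Cs^{-h}$ intervals of length $6s$.*

*Proof.* Let $Y$ be a $3s$-separated set of such points. We bound its cardinality.

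For $y\in Y$, the image of $B(y,s)$ in the definition of a good point contains a ball of radius $\kappa^2/2$ centered in $K$. Fix a finite family of compact intervals in the convex hull of $K$, with interiors meeting $K$, such that every ball of this kind contains a member of the family. At the cost of a constant factor we may assume that the same member $T$ occurs for all $y$. Thus $B(y,s)$ contains an interval $J_y$ that an iterate $f^{k_y}$ maps diffeomorphically onto $T$, with $|Df^{k_y}|\asymp1/s$.

By (B1), $f^m(T)$ contains the convex hull of $K$ for some $m$. Discard those $y$ that are within $2s$ of a critical value of $f^m$, of $f^m(\partial T)$, or of $\min K$ or $\max K$. Their number is bounded. For each remaining $y$, choose an interval $J_y'\subset T$ that $f^m$ maps diffeomorphically onto $J_y$. These intervals are pairwise disjoint.

By non-flatness, $|Df^m|\ge C^{-1}s^{\beta}$ on $J_y'$, for a constant $\beta<1$. So for small $s$, the map $f^{m+k_y}\colon J_y'\to T$ has derivative between $2$ and $C/s$ in absolute value. If $p\ge2$ points remain, these branches define an expanding Cantor set $\Lambda$ with
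$$\operatorname{HD}(\Lambda)\ge\frac{\log p}{\log(C/s)}.$$

Every neighborhood of a point of $\Lambda$ has an iterate containing $T$. By (B2) no such point lies in a gap, so $\Lambda\subset K$. The forward orbit of $\Lambda$ is then a hyperbolic subset of $K$. Hence $p\le(C/s)^h$. ∎

### 5.2. Chains of gaps

Fix $\eta\in(0,1)$. Choose an integer $d>8/(\gamma\eta)$ and put $k=2^{\nu d}$. Then choose $\varepsilon\in(0,\eta/4)$ with
$$(1+\varepsilon)^k(1+\eta)<1+2\eta.\tag{17}$$

Let $r$ be small, and let $G^0$ be a gap with $r\le|G^0|<r^{1-\varepsilon}$. Given a gap $G^i$ of length less than $r^{1-\varepsilon}$, apply the Endpoint Lemma at its right endpoint. We *stop* if (I) holds. We also stop if (II) holds and $G'$ lies in a component of $\mathbb R\setminus K$ of length at least $r^{1-\varepsilon}$. Otherwise $G'$ is a gap, and we put $G^{i+1}=G'$. For $i\le k$ we have
$$|G^i|\ge r^{(1+\varepsilon)^k}\ge r^2.\tag{18}$$

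**Lemma 5.2.** *If $r$ is sufficiently small, the construction stops at some $i<k$.*

*Proof.* Suppose not. For each $i<k$ we then have a time $t_i$ and a bridge $P_i$ such that $f^{t_i}$ maps the convex hull $U^i$ of $G^i\cup G^{i+1}$ diffeomorphically onto $\widehat P_i$, and
$$a(P_i)\ge\tfrac\eta4\log(1/r).$$
By Lemmas 3.4(c) and 3.3, for small $r$ all the intervals $f^j(U^i)$ with $j\le t_i$ are shorter than $\delta/k$.

In particular, neither $G^i$ nor $G^{i+1}$ becomes long up to time $t_i$, and their images coincide at time $t_i+1$. So all the numbers $n(G^i)$ have a common value $n$, and $m(P_i)=n-t_i$. Distinct values of $t_i$ therefore give distinct bridges.

Between two equal terms of the sequence $t_0,\dots,t_{k-1}$ there is a smaller term. Indeed, suppose $t_i=t_{i'}=t$ with $i<i'$, and that all the terms between them are at least $t$. Then $f^t$ is a diffeomorphism on the interval $U^i\cup\dots\cup U^{i'}$. Its image is shorter than $\delta$ and contains two distinct critical points, which is impossible.

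A sequence with this property that takes $v$ distinct values has at most $2^v-1$ terms. This follows by induction, because its least value occurs only once. So our sequence takes more than $\nu d$ values, and there are at least $d+1$ distinct bridges $P_i$ at one critical point.

Let $P_i$ be the innermost of them. By Lemma 3.4(b), $f^{t_i}(\overline{G^i})$ lies in the interior of each of the others. Now (18) and (7) give
$$2\log(1/r)\ge L(G^i)\ge\gamma d\,\tfrac\eta4\log(1/r),$$
contrary to the choice of $d$. ∎

### 5.3. End of the proof of the Main Theorem

We count the gaps $G^0$ with $r\le|G^0|<r^{1-\varepsilon}$ according to the way the construction stops.

Suppose it stops because of (I). By (17) and (18), for small $r$ the right endpoint of the last gap is $\kappa$-good at scale $r^{1+2\eta}$. The gap $G^0$ lies within $2kr^{1-\varepsilon}$ of this point. An interval of length $O(r^{1-\varepsilon})$ contains $O(r^{-\varepsilon})$ gaps of length at least $r$. By Lemma 5.1, the number of such $G^0$ is $O(r^{-\varepsilon-(1+2\eta)h})$.

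Suppose it stops at a component $W$ of $\mathbb R\setminus K$ of length at least $r^{1-\varepsilon}$. The intervals separating consecutive gaps of the chain, and the one separating the last gap from $W$, have length at most
$$r^{(1-\varepsilon)(1+\eta/2)}<r .$$
So they contain no gap of length at least $r$. Among the gaps of length at least $r$ to the left of $W$, the gap $G^0$ is therefore one of the $k$ nearest to $W$. The number of such $G^0$ is at most $k\,(N(r^{1-\varepsilon})+1)$.

Altogether,
$$N(r)\le(k+1)\big(N(r^{1-\varepsilon})+1\big)+O\big(r^{-\varepsilon-(1+2\eta)h}\big).$$
Put $\Delta=\limsup_{r\to0}\log N(r)/\log(1/r)$, which lies in $[0,1]$. The last inequality gives
$$\Delta\le\max\{(1-\varepsilon)\Delta,\ \varepsilon+(1+2\eta)h\}.$$
Hence $\Delta\le\varepsilon+(1+2\eta)h\le h+3\eta$. Since $\eta$ is arbitrary, $\Delta\le h$. Together with Sect. 2 this proves the Main Theorem. ∎
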